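\documentclass[11pt, a4paper]{amsart}
\usepackage[centering, totalwidth = 380pt, totalheight = 610pt]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[arrow, matrix]{xy}

\DeclareMathOperator{\Id}{Id}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\GSet}{\mathrm{GSet}}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\TT}{\mathbb T}
\newcommand{\rf}{\mathrm r}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rk}[Thm]{Remark}

\begin{document}
\title{A short proof that types are weak $\omega$-groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of van den Berg and Garner that the
iterated identity types over a type form an internal weak $\omega$-groupoid in
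the sense of Batanin and Leinster. One may assume that the type is an initial
object. Every object of pasting diagrams is then projective, and this one fact
supplies all compositions, coherences and inverses.
\end{abstract}
\maketitle

\section{Introduction}
The identity types of Martin-L\"of's intensional type theory can be iterated.
Elements $a,b$ of a type $A$ determine a type $\Id(a,b)$, elements $p,q$ of this
determine a type $\Id(p,q)$, and so on. Hofmann and Streicher~\cite{HS} saw that
the first level of this tower behaves like the paths in a space: it forms a
groupoid whose laws hold up to elements of the second level. Van den Berg and
Garner~\cite{BG} proved that the whole tower is a weak $\omega$-groupoid, using
Batanin's globular operads~\cite{Bat} in the form given to them by
Leinster~\cite{Lei}. The weak $\omega$-category structure was found
independently by Lumsdaine~\cite{Lum}. Our aim is to give a simpler proof of the
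theorem of~\cite{BG}, with the same conclusion and in the same generality.

The principle behind the theorem is that two operations can be compared by path
induction, provided that both send reflexivity proofs to reflexivity proofs.
Much of the work in existing proofs goes into this proviso. In~\cite{BG}, each
object of pasting diagrams is given a base point by a recursion through slice
categories. A second induction identifies this point with one coming from a
coslice, a third shows that it has a lifting property, and each lifting problem
is then checked against it. Lumsdaine deals with the proviso by analysing the
syntax of a free type theory. The shortest proof we know of is
Bourke's~\cite{Bou}, which saves effort by passing to Grothendieck's definition
of weak $\omega$-groupoid~\cite{Mal}. It thus proves a different statement, by
way of globular theories and the universal property of the category $\Theta_0$.
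It too constructs the base points, computes how each factors through an earlier
one, and checks the lifting problem against them.

We make no such computations. The theorem reduces at once to the case where $A$
is an \emph{initial} object. We then show that each object of pasting diagrams
is \emph{projective} with respect to fibrations. This is a property of the
object alone, so there is no particular map to be constructed and followed
through the argument. An initial object has the property trivially, and each use
of the elimination rule passes it to a larger pasting diagram. It follows that
the entire endomorphism operad is contractible, and that inverses exist. The
proof needs neither a change of definition nor the theory of monoidal globular
categories. It also uses the elimination rule only in the form in which that
rule is postulated. So we can apply it to type theory without the Frobenius
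property for general injective equivalences~\cite{GG} or the construction of
identity contexts~\cite{Gar}, both of which are invoked in~\cite{BG}.

Section~\ref{prep} collects definitions. Section~\ref{main} opens with an
informal outline, then sets up the categorical hypotheses and the internal notion
of weak $\omega$-groupoid. The proof itself is Section~\ref{proof}.

The ingredients have earlier sources, and what we contribute is the way they are
combined. The coslice under $A$, and the pair of pullback squares in
Proposition~\ref{key}, occur in both~\cite{BG} and~\cite{Bou}. Initiality of the
base type is central to~\cite{Lum}, where it is a theorem about syntax. Our
collapsible globular sets correspond to Brunerie's contractible
contexts~\cite[Appendix~A]{Bru}. Pasting diagrams are generated in a similar way
by Finster and Mimram~\cite{FM}, and Benjamin~\cite{Ben} performs path induction
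along that presentation. Finally, once $A$ is initial, the plan of the argument
is dual to that of Grothendieck's construction of the fundamental
$\omega$-groupoid; see Ara~\cite[Propositions~5.11 and~5.12]{Ara}.

\section{Preparatory material}\label{prep}

\subsection{Globular operads}
The material here is standard; see~\cite[Chapters 4, 6, 8 and~9]{Lei}. A
\emph{globular set} $X$ consists of sets $X_n$ of $n$-cells, for $n\geqslant0$,
and maps $s,t\colon X_{n+1}\to X_n$ with $ss=st$ and $ts=tt$. Two $n$-cells $x,y$
are \emph{parallel} if $n=0$, or if $sx=sy$ and $tx=ty$. A \emph{filler} for such
a pair is a cell $x\to y$, that is, an $(n+1)$-cell with source $x$ and target
$y$. For $0$-cells $a,b$, the higher cells running from $a$ to $b$ form a
globular set $X(a,b)$, in which dimensions are lowered by one.

Let $T$ be the free strict $\omega$-category monad on the category $\GSet$ of
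globular sets. The cells of $T1$ are called \emph{pasting diagrams}. There is one
of dimension $0$, written $\star$, and those of dimension $n+1$ are the finite
lists of those of dimension~$n$. The source and target of $\pi$ agree, and are
denoted by $\partial\pi$. Each $\pi$ has an associated globular set $\hat\pi$.
For $\pi=\star$ this is a single $0$-cell. For $\pi=(\pi_1,\dots,\pi_k)$ it has
$0$-cells $0,\dots,k$, with
\begin{equation}\label{hat}
 \hat\pi(i-1,i)=\widehat{\pi_i}\qquad(1\leqslant i\leqslant k)
\end{equation}
and no other cells. We have $(TX)_n=\sum_{\pi\in(T1)_n}\GSet(\hat\pi,X)$, with
source and target given by restriction along two maps
$\widehat{\partial\pi}\rightrightarrows\hat\pi$. The diagrams $\iota_0=\star$ and
$\iota_{n+1}=(\iota_n)$ satisfy $\GSet(\widehat{\iota_n},X)\cong X_n$.

A \emph{collection} is a globular set $K$ over $T1$. Its fibre over $\pi$ is
written $K_\pi$. A collection acts on globular sets by
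$K\cdot X=K\times_{T1}TX$, so that
\[
 (K\cdot X)_n=\sum_{\pi\in(T1)_n}K_\pi\times\GSet(\hat\pi,X).
\]
Collections form a monoidal category for which this is a monoidal action. A
\emph{globular operad} is a monoid $P$ in this category, and a
\emph{$P$-algebra} is an algebra for the monad $P\cdot(-)$.

\begin{Defn}
A globular operad $P$ is \emph{normalised} if $P_\star$ has exactly one element.
It is \emph{contractible} if, for each $\pi$ of positive dimension, every
parallel pair in $P_{\partial\pi}$ has a filler in $P_\pi$.
\end{Defn}

Put $0_1=(\,)$, $2_1=(\star,\star)$, $0_{n+1}=(0_n)$ and $2_{n+1}=(2_n)$. A
\emph{system of compositions} on $P$ consists of elements $i_n\in P_{0_n}$ and
$m_n\in P_{2_n}$ for all $n\geqslant1$, each having the unit operation of
dimension $n-1$ as its source and target. In a $P$-algebra, these provide
identities $\id_x\colon x\to x$ and composites $g\circ f\colon x\to z$ of cells
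$f\colon x\to y$ and $g\colon y\to z$. (The condition on sources and targets is
tacit in~\cite{BG}. It is what gives these cells the stated boundaries.) A
\emph{dual} of $f\colon x\to y$ consists of cells
\[
 f^\ast\colon y\to x,\qquad \eta\colon\id_x\to f^\ast\circ f,\qquad
 \epsilon\colon f\circ f^\ast\to\id_y .
\]
An algebra for a normalised contractible operad is a \emph{weak
$\omega$-category}. It is a \emph{weak $\omega$-groupoid} if, for every system of
compositions, every cell of positive dimension has a dual. This formulation of
invertibility is due to Cheng~\cite{Che}.

\subsection{Identity types}\label{tt}
Let $\TT$ be a dependent type theory with the usual structural and equality rules
and with identity types. Thus for a type $A$ in a context $\Theta$ we have types
$\Id_A(x,y)$ and terms $\rf x\in\Id_A(x,x)$. As in~\cite{BG} and~\cite{Lum}, the
elimination rule allows a context $\Delta$ of parameters. Given
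\begin{equation}\label{elim}
\begin{gathered}
 \big(\Theta,\ x,y\in A,\ p\in\Id_A(x,y),\ \Delta(x,y,p)\big)\quad
   C(x,y,p)\ \mathsf{type},\\
 \big(\Theta,\ x\in A,\ \Delta(x,x,\rf x)\big)\quad d(x)\in C(x,x,\rf x),
\end{gathered}
\end{equation}
it yields a term $\mathrm J_d(x,y,p)\in C(x,y,p)$ in the first context. The
computation rule is the definitional equality $\mathrm J_d(x,x,\rf x)=d(x)$. No
other type formers are assumed.

The \emph{classifying category} $\C_\TT$ has contexts as objects and
substitutions as maps, both up to definitional equality. The empty context is
terminal. A \emph{dependent projection} is a map $(\Theta,\Delta)\to\Theta$ which
forgets the variables of $\Delta$. Its pullback along any map is the dependent
projection obtained by substituting into~$\Delta$.

\section{The main result}\label{main}

\subsection{An outline of the argument}
A pasting diagram in a type $A$ is described by a context such as
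\[
 x\in A;\quad y\in A,\ p\in\Id(x,y);\quad q\in\Id(x,y),\ \alpha\in\Id(p,q);\quad
 z\in A,\ u\in\Id(y,z).
\]
After the first, the variables come in pairs: a new cell, and a proof that an old
cell is equal to it. We need fillers for parallel pairs of terms in such
contexts. Path induction removes the pairs one at a time, and leaves us with a
problem in the context $(x\in A)$. In general that problem has no solution. But
if this context were an initial object, every lifting problem out of it would
have a solution.

We can make it initial by replacing the ambient category with its coslice under
$A$. The tower of identity types lifts to the coslice, and any structure found
there descends along the forgetful functor.

\subsection{The categorical setting}
All categories are locally small. Following Joyal~\cite{Joy}, a \emph{clan} is a
category $\C$ with a terminal object $1$ and a class of maps called
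\emph{fibrations}. This class contains the isomorphisms and all maps to $1$, and
is closed under composition; and pullbacks of fibrations along arbitrary maps
exist and are fibrations. A map is \emph{anodyne} if it has the left lifting
property against every fibration.

A globular object $\Gamma=(\Gamma_n,s,t)$ of $\C$ gives a globular set
$\C(Z,\Gamma)$ for each object $Z$. We call $\Gamma$ a \emph{globular context} if
each boundary map $\Gamma_n\to B_n$ is a fibration. Here, recursively, $B_0=1$
and $B_{n+1}=\Gamma_n\times_{B_n}\Gamma_n$, and the boundary map
$\Gamma_{n+1}\to B_{n+1}$ is $(s,t)$. A map $Z\to B_{n+1}$ is the same as a
parallel pair of $n$-cells in $\C(Z,\Gamma)$. The two projections
$B_{n+1}\to\Gamma_n$ are fibrations, and hence so are $s$ and $t$.

\begin{Defn}
An \emph{identity tower} is a globular context $\Gamma$ with maps
$r_n\colon\Gamma_n\to\Gamma_{n+1}$ such that $sr_n=tr_n=\id$, and such that
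\begin{itemize}
\item[(J)] every pullback of $r_n$ along a fibration is anodyne.
\end{itemize}
\end{Defn}

This covers the setting of~\cite{BG}. An \emph{identity type category} is a clan
with a class $\I$ of anodyne maps which contains the identities and is closed
under composition and under pullback along fibrations. It is also required that,
for each fibration $E\to B$, the diagonal $E\to E\times_BE$ factor as a map in
$\I$ followed by a fibration. A \emph{reflexive globular context} there is a
globular context with maps $r_n\in\I$ satisfying $sr_n=tr_n=\id$. This is plainly
an identity tower. Each object $A$ gives one, written $\underline A$: start with
$A_0=A$, and obtain $A_n\to A_{n+1}\to B_{n+1}$ by factorising the diagonal of
the fibration $A_n\to B_n$.

For type theory we can check the definition directly.

\begin{Prop}\label{syntax}
Let $\TT$ be as in Section~\ref{tt}. Then $\C_\TT$ is a clan, in which the
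iterated identity types over any type $A$ form an identity tower.
\end{Prop}
\begin{proof}
Take as fibrations the maps isomorphic, over their codomain, to dependent
projections. The clan axioms follow from the description of pullbacks by
substitution. Put $B_0=(\,)$ and $A_0=A$, and let
\[
 \Gamma_n=(B_n,\ x\in A_n),\qquad B_{n+1}=(B_n,\ x,y\in A_n),\qquad
 A_{n+1}=\Id_{A_n}(x,y).
\]
This is a globular context, with $s$ and $t$ selecting $x$ and $y$. Define
$r_n(b,x)=(b,x,x,\rf x)$. Up to isomorphism, a pullback of $r_n$ along a
fibration is the evident map from the second context in~\eqref{elim} to the
first, for $\Theta=B_n$, the type $A_n$ and some $\Delta$. It is enough to lift
this map against projections which forget a single variable. By pulling back, we
may suppose that the lower side of the lifting square is an identity. The square
then amounts to a type $C$ and a term $d$ as in~\eqref{elim}, and $\mathrm J_d$
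is a diagonal for it.
\end{proof}

\subsection{Internal weak $\omega$-groupoids}\label{internal}
Let $\Gamma$ be a globular object of $\C$ and $X$ a globular set. We write
$\Gamma^X$ for the object, if there is one, with
\[
 \C(Z,\Gamma^X)\cong\GSet\big(X,\C(Z,\Gamma)\big)
\]
naturally in $Z$. It is a limit in $\C$, with a projection
$\ev_x\colon\Gamma^X\to\Gamma_n$ for each $n$-cell $x$ of~$X$. We abbreviate
$\Gamma^{\hat\pi}$ to $\Gamma^\pi$; unfolding~\eqref{hat} gives the iterated
pullback so denoted in~\cite{BG}. In particular $\Gamma^{\iota_n}=\Gamma_n$.
Suppose that all $\Gamma^\pi$ exist, as we shall prove they do for an identity
tower. The source and target maps of $T\C(Z,\Gamma)$ are then induced by maps
$\sigma,\tau\colon\Gamma^\pi\to\Gamma^{\partial\pi}$, which satisfy
$\sigma\sigma=\sigma\tau$ and $\tau\sigma=\tau\tau$.

\begin{Defn}
An \emph{operation} $\theta$ of shape $\pi\in(T1)_n$ is a map
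$[\theta]\colon\Gamma^\pi\to\Gamma_n$ together with, if $n\geqslant1$, parallel
operations $s\theta$ and $t\theta$ of shape $\partial\pi$ such that
\[
 s[\theta]=[s\theta]\sigma\qquad\text{and}\qquad t[\theta]=[t\theta]\tau .
\]
The collection of all operations is written $[\Gamma,\Gamma]$.
\end{Defn}

This is Batanin's \emph{endomorphism operad}~\cite[Proposition~7.2]{Bat}. Its
operad structure exists for a formal reason; compare~\cite[Section~3.2]{Lum}. By
the Yoneda lemma, maps of collections $K\to[\Gamma,\Gamma]$ correspond to
families of globular maps $K\cdot\C(Z,\Gamma)\to\C(Z,\Gamma)$ natural in $Z$. So
$[\Gamma,\Gamma]$ is the endomorphism object of the functor $\C(-,\Gamma)$ for
the action of collections. Like any endomorphism object it is a monoid, and
monoid maps $P\to[\Gamma,\Gamma]$ correspond to $P$-algebra structures on
$\C(Z,\Gamma)$ natural in~$Z$.

Explicitly, the units are identity maps. Substituting
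$\psi\colon\hat\pi\to[\Gamma,\Gamma]$ into an operation $\theta$ of shape $\pi$
gives the composite
\[
 \Gamma^{\pi'}\longrightarrow\Gamma^\pi\xrightarrow{\ [\theta]\ }\Gamma_n .
\]
Here $\pi'$ is the substituted shape, and the component of the first map at a
cell $x$ of $\hat\pi$ applies $[\psi(x)]$ to the corresponding part of $\pi'$.
This description involves only composition and the limits $\Gamma^\pi$. Hence a
functor $U$ preserving those limits induces a map of operads
$[\Gamma,\Gamma]\to[U\Gamma,U\Gamma]$.

\begin{Defn}[\cite{BG}]
A \emph{weak $\omega$-groupoid} structure on $\Gamma$ is a normalised
contractible globular operad $P$ and a map of operads $P\to[\Gamma,\Gamma]$ with
the following property. For every system of compositions on $P$ and every
$n\geqslant1$, there are maps $(-)^\ast\colon\Gamma_n\to\Gamma_n$ and
$\eta,\epsilon\colon\Gamma_n\to\Gamma_{n+1}$ with
\begin{equation}\label{duals}
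\begin{aligned}
 s(-)^\ast&=t, &\qquad s\eta&=[i_n]s, &\qquad
   s\epsilon&=[m_n]\big(\id,(-)^\ast\big),\\
 t(-)^\ast&=s, & t\eta&=[m_n]\big((-)^\ast,\id\big), & t\epsilon&=[i_n]t.
\end{aligned}
\end{equation}
\end{Defn}
These equations say precisely that the identity map of $\Gamma_n$, regarded as an
$n$-cell of the $P$-algebra $\C(\Gamma_n,\Gamma)$, has a dual.

\subsection{Types are weak $\omega$-groupoids}\label{proof}
To \emph{expand} a globular set at a cell $x$ is to adjoin two new cells: a cell
$y$ parallel to $x$, and a cell $p\colon x\to y$. A globular set is
\emph{collapsible} if it can be obtained from a single $0$-cell by finitely many
expansions.

\begin{Lemma}\label{shapes}
Every $\hat\pi$ is collapsible.
\end{Lemma}
\begin{proof}
This is clear for $\star$. Let $\pi=(\pi_1,\dots,\pi_k)$, with each
$\widehat{\pi_i}$ collapsible by induction on dimension. Start from the $0$-cell
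$0$, and do the following for $i=1,\dots,k$ in turn. Expand at $i-1$, creating
the $0$-cell $i$ and a $1$-cell $i-1\to i$. Starting from this $1$-cell, perform
the expansions which build $\widehat{\pi_i}$, one dimension higher. By~\eqref{hat}
the result is $\hat\pi$.
\end{proof}

Call an object $Z$ of a clan \emph{projective} if every map $Z\to B$ lifts along
every fibration $E\to B$. An initial object is projective. If $Z$ is projective
and $j\colon Z\to Z'$ is anodyne, then $Z'$ is projective: given
$g\colon Z'\to B$, lift $gj$ to $E$, and take a diagonal in the resulting square.

\begin{Prop}\label{key}
Let $\Gamma$ be an identity tower and $X$ a collapsible globular set. Then
$\Gamma^X$ exists, and each of its projections $\ev_x$ is a fibration. If
$\Gamma_0$ is initial, then $\Gamma^X$ is projective.
\end{Prop}
\begin{proof}
If $X$ is a single $0$-cell then $\Gamma^X=\Gamma_0$, and there is nothing to
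prove. Assume the result for $X$, and let $Y$ be its expansion by
$p\colon x\to y$ at an $n$-cell $x$. To extend a map of globular sets from $X$ to
$Y$ is to choose an $(n+1)$-cell whose source is the image of $x$. So $\Gamma^Y$
exists, and is given by the right-hand pullback in
\[
\xymatrix@C=3.5em{
 \Gamma^X \ar[r]^-{j} \ar[d]_{\ev_x} &
 \Gamma^Y \ar[r]^-{q} \ar[d]_{\ev_p} &
 \Gamma^X \ar[d]^{\ev_x} \\
 \Gamma_n \ar[r]_-{r_n} & \Gamma_{n+1} \ar[r]_-{s} & \Gamma_n\rlap{ .}
}
\]
The maps $q$ and $\ev_p$ are fibrations, being pullbacks of $s$ and $\ev_x$.
Hence so are the remaining projections of $\Gamma^Y$, namely $\ev_y=t\,\ev_p$ and
the maps $\ev_z\,q$ for $z$ in $X$.

Put $j=(\id,\,r_n\ev_x)$. Both rows compose to identities, so the outer rectangle
is a pullback, and therefore the left-hand square is one. By~(J), the map $j$ is
anodyne. So if $\Gamma^X$ is projective, then so is $\Gamma^Y$.
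\end{proof}

\begin{Thm}\label{tower}
Every identity tower $\Gamma$ in a clan $\C$ admits the structure of a weak
$\omega$-groupoid.
\end{Thm}
\begin{proof}
By Lemma~\ref{shapes} and Proposition~\ref{key}, all the objects $\Gamma^\pi$
exist. Suppose first that $\Gamma_0$ is initial, so that they are all projective.
Lifting along the fibrations $\Gamma_{n+1}\to B_{n+1}$, we find that
\begin{equation}\label{fill}
 \text{\emph{for every $\pi$, every parallel pair in $\C(\Gamma^\pi,\Gamma)$ has
 a filler.}}
\end{equation}
Take $P=[\Gamma,\Gamma]$. It is normalised, since
$P_\star=\C(\Gamma_0,\Gamma_0)$ and $\Gamma_0$ is initial.

For contractibility, let $\pi\in(T1)_n$ with $n\geqslant1$, and let
$\theta_1,\theta_2\in P_{\partial\pi}$ be parallel. The $(n-1)$-cells
$[\theta_1]\sigma$ and $[\theta_2]\tau$ of $\C(\Gamma^\pi,\Gamma)$ are parallel.
Indeed, for $n\geqslant2$ their sources are
$[s\theta_1]\sigma\sigma=[s\theta_2]\sigma\tau$, and their targets are
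$[t\theta_1]\tau\sigma=[t\theta_2]\tau\tau$. By~\eqref{fill} they have a filler,
and this defines an operation $\theta_1\to\theta_2$ of shape~$\pi$.

For duals, fix a system of compositions, and let $f\colon x\to y$ be any cell of
positive dimension in $\C(\Gamma_n,\Gamma)$. Since $\Gamma_n=\Gamma^{\iota_n}$,
we may apply~\eqref{fill}. Let $f^\ast$ be a filler for $(y,x)$, and then let
$\eta$ and $\epsilon$ be fillers for $(\id_x,\,f^\ast\circ f)$ and
$(f\circ f^\ast,\,\id_y)$. This completes the proof when $\Gamma_0$ is initial.

In general, consider the forgetful functor $U\colon\Gamma_0/\C\to\C$. It creates
limits, so the coslice is a clan whose fibrations are the maps which $U$ sends to
fibrations. A map $j$ of the coslice is anodyne whenever $Uj$ is, since a
diagonal in a square of maps under $\Gamma_0$ is itself a map under $\Gamma_0$.
As $sr_n=tr_n=\id$, the objects $r_{n-1}\cdots r_0\colon\Gamma_0\to\Gamma_n$
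therefore form an identity tower $\Gamma'$ in the coslice with $U\Gamma'=\Gamma$.
Its object of $0$-cells is the identity of $\Gamma_0$, which is initial. So the
first case applies to $\Gamma'$, with the operad $P=[\Gamma',\Gamma']$. Now $U$
preserves the limits $(\Gamma')^\pi$. It therefore induces a map of operads
$P\to[\Gamma,\Gamma]$, and carries solutions of~\eqref{duals} for $\Gamma'$ to
solutions for~$\Gamma$.
\end{proof}

\begin{Rk}
The operad $P$ just obtained is the one used in~\cite{BG}. Moreover,
statement~\eqref{fill} for $\Gamma'$ says that the endomorphism theory of
$\Gamma'$ is contractible in the sense of~\cite[Section~4]{Bou}. So the same
argument also gives the Grothendieck weak $\omega$-groupoid constructed there.
\end{Rk}

Reflexive globular contexts are identity towers, so Theorem~\ref{tower} contains
the categorical form of the theorem of van den Berg and Garner.

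\begin{Thm}
In an identity type category, every reflexive globular context admits the
structure of an internal weak $\omega$-groupoid. In particular, so does
$\underline A$ for every object $A$.
\end{Thm}

Combining Theorem~\ref{tower} with Proposition~\ref{syntax} gives the
type-theoretic form.

\begin{Thm}
If $A$ is a type of a theory $\TT$ as in Section~\ref{tt}, then the iterated
identity types over $A$ form a weak $\omega$-groupoid internal to $\C_\TT$.
\end{Thm}

\end{document}
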